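# Bose-Einstein Condensation and the Embedding Dimension of Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quasicrystal potentials can sustain a Bose-Einstein condensate at positive temperature in an ideal or weakly interacting gas. Under arithmetic conditions met by almost all quasicrystals, and by the standard symmetric ones, the answer depends on $m=n-D$, where $n$ is the embedding dimension. For $D\le2$ and $m\le2$ there is no condensate of any type, whatever the shape and depth of the potential. This covers 5-, 8-, 10- and 12-fold symmetry, and the same conclusion holds for the Fibonacci and Penrose tilings. In deep potentials the integrated density of states grows as $(E-E_0)^{m/2}$ for every $D$, so condensation occurs exactly when $m\ge3$. In particular, planar potentials with 7-, 9- or 18-fold symmetry do sustain a condensate.

## 1. Introduction

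Alexanian and Mkrtchian [1] argued that a wide class of external quasicrystal potentials, including the square Fibonacci tiling, cannot sustain a Bose-Einstein condensate (BEC), and so cannot produce a supersolid in $D\le2$. Their argument examines the one-body term of the Hamiltonian and does not distinguish between embedding dimensions. It is not a proof: the Dirichlet kernel in their Eq. (12) tends to a periodic comb of $\delta$-functions, so the Bragg terms survive. Here we find the range in which the conclusion is true for a gas governed by its external potential. For $D\le2$ we prove it at every depth when $n\le D+2$, and disprove it when $n\ge D+3$.

Random potentials are known to produce BEC in low dimensions through Lifshitz tails [2,3], also with weak interactions [4]. The mechanism found here is deterministic and gives a power law. We label wells by their perpendicular coordinate, as Gottlob and Schneider did for the 8-fold lattice [5]. The induction in Section 4 follows the idea of Sinai and of Fröhlich, Spencer and Wittwer [6] of tracking a local eigenvalue as a function of the phase. That idea was applied at the spectral edges of discrete multi-frequency operators in [7]; see [8] for recent results on $\mathbb Z^d$. To our knowledge, the bound at arbitrary depth (Theorem 1), the continuum edge asymptotics (Theorem 2) and the resulting classification are new.

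## 2. Crystals

Let $H=-h^2\Delta+V$ on $\mathbb R^D$, with $V$ bounded, and let $E_0=\inf\operatorname{spec}H$. Energy is measured in units of the depth of the potential, so a deep potential corresponds to small $h$. We place $N=\lfloor\rho L^D\rfloor$ bosons in the cube $\Lambda$ of side $L$ centered at the origin, with Hamiltonian

$$\hat H=\sum_{i=1}^N H_L^{(i)}+W. \tag{1}$$

Here $H_L$ is the Dirichlet restriction of $H$, and $\langle\cdot\rangle$ denotes the canonical Gibbs state at fixed $\beta<\infty$. We call the interaction *weak* in either of two cases:

- **(W1)** $W$ is any self-adjoint interaction, local or nonlocal, with $\|W\|=o(N)$ after subtraction of a constant.
- **(W2)** $W=g_L\sum_{i<j}v(x_i-x_j)$, where $v\ge0$ is bounded and integrable, and $g_L\ge0$ tends to zero arbitrarily slowly.

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H_L$, so that $E_1\downarrow E_0$ as $L\to\infty$. Let $\hat n_j$ be the occupation numbers and $\nu_L(E)=\#\{j:E_j\le E\}$. The integrated density of states $\mathcal N$ is the right-continuous function equal to $\lim L^{-D}\nu_L$ at its continuity points. It exists for periodic and quasiperiodic $V$ [9]. The bound $\nu_L(E)\le CL^D(1+|E|)^{D/2}$ controls the high-energy tails in all limits below. As in [3], put

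$$\rho_c=\sup_{\mu<E_0}\int\frac{d\mathcal N(E)}{e^{\beta(E-\mu)}-1}. \tag{2}$$

If $\rho_c<\infty$, then $\mathcal N(E_0+\varepsilon)=o(\varepsilon)$.

For a one-particle projection $\Pi$, let $\hat N_\Pi$ count the particles in its range. We say there is *no BEC of any type* if $\langle\hat N_\Pi\rangle=o(N)$ whenever $\operatorname{rank}\Pi=o(L^D)$. This excludes single, fragmented and generalized condensates in every basis. The following criterion adapts standard ideal-gas arguments [3,10] to (1).

**Proposition 1.** *Suppose $W$ is weak and $\mathcal N(E_0+\varepsilon)>0$ for all $\varepsilon>0$.*

*(a) If $\operatorname{rank}\Pi=o(L^D)$, then $\limsup L^{-D}\langle\hat N_\Pi\rangle\le\max(\rho-\rho_c,0)$.*

*(b) If $\rho>\rho_c$, the limit $\rho-\rho_c$ is attained by projections onto the lowest $o(L^D)$ levels.*

*(c) Suppose further that, for some $\alpha>1$, all large $L$ and all small $\varepsilon$,*

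$$E_1\le E_0+CL^{-D/\alpha},\qquad \nu_L(E_0+\varepsilon)\le C(1+L^D\varepsilon^\alpha), \tag{3}$$

*and that $\|W\|\le CN^{1-1/\alpha}$. Then, for $\rho>\rho_c$,*

$$\lim_{K\to\infty}\liminf_{L\to\infty}L^{-D}\sum_{j\le K}\langle\hat n_j\rangle=\rho-\rho_c.$$

*In particular, a single orbital is macroscopically occupied.*

*Proof. Step 1: exponential moments.* Let $Z_N$ and $\langle\cdot\rangle_0$ refer to the ideal gas, and put $x_j=e^{-\beta E_j}$. Then $\sum_N z^NZ_N=\prod_j(1-zx_j)^{-1}$. Being a convolution of geometric sequences, $Z_N$ is log-concave. Hence $z_N=Z_{N-1}/Z_N$ is nondecreasing, and $z_N\le e^{\beta E_1}$.

Suppose $Z_{N-k}/Z_N\le Be^{\beta\mu k}$ for $0\le k\le N$. Let $0\le t_j\le t$, with $t<\beta(E_j-\mu)$ whenever $t_j\ne0$. The product $\prod_j(1-zx_j)/(1-zx_je^{t_j})$ has nonnegative Taylor coefficients $b_k$, and $\langle e^{\sum t_j\hat n_j}\rangle_0=\sum_k b_kZ_{N-k}/Z_N$. Evaluating the product at $z=e^{\beta\mu}$ gives

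$$\log\langle e^{\sum t_j\hat n_j}\rangle_0\le\log B+\sum_{j:\,t_j\neq0}\frac{t_j}{e^{\beta(E_j-\mu)-t}-1}. \tag{4}$$

*Step 2: subcritical densities.* Let $\rho'<\rho_c$ and $N'=\lfloor\rho'L^D\rfloor$. Choose $\mu<E_0$ and $K$ such that $\sum_{k=1}^K\int e^{-\beta k(E-\mu)}d\mathcal N>\rho'$. In the ideal gas, $\operatorname{Prob}(\hat n_j\ge k)=x_j^kZ_{N-k}/Z_N$. Summing this over $j$ and $k$ for a system of $N'+K$ particles gives

$$N'+K\ge\sum_{k=1}^K z_{N'}^k\operatorname{Tr}e^{-\beta kH_L}.$$

Therefore $z_{N'}\le e^{\beta\mu}$ for large $L$.

*Step 3: the interaction.* The entropy of the interacting state relative to the ideal one is $I=\beta(\mathcal F_W-\mathcal F_0-\langle W\rangle)$, where $\mathcal F$ is the free energy. In case (W1), $I\le2\beta\|W\|=o(N)$.

In case (W2), $I\le\beta(\mathcal F_W-\mathcal F_0)$. Take as a trial state the ideal Gibbs state of $\max(H_L,E_0+\varepsilon)$. Its density of states has an atom at the bottom, so its critical density is infinite and Step 2 applies. The formula for $\operatorname{Prob}(\hat n_j\ge k)$ and its two-level analogue then give

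$$\langle\hat n_i(\hat n_j-\delta_{ij})\rangle_{\rm trial}\le C_\varepsilon e^{-\beta(E_i+E_j)}.$$

Bounding exchange terms by direct terms with Cauchy–Schwarz, we find that the pair density is at most $C_\varepsilon\sup_x e^{-\beta H_L}(x,x)^2$, which is bounded. Thus $\mathcal F_W-\mathcal F_0\le\varepsilon N+C_\varepsilon g_LL^D\int v$, and again $I=o(N)$.

In both cases the Gibbs variational principle gives

$$t\langle\hat N_\Pi\rangle\le I+\log\frac{Z_N[H_L-t\Pi/\beta]}{Z_N[H_L]}. \tag{5}$$

*Step 4: proof of (a).* The eigenvalues of $H_L-t\Pi/\beta$ are $E_j-t_j/\beta$, with $0\le t_j\le t$ and $\sum t_j=t\operatorname{rank}\Pi$. This follows from min-max and the Hellmann–Feynman formula. Take $\rho',N',\mu$ from Step 2 and $0<t<\beta(E_0-\mu)$. Then (4) holds with $\log B=\beta(E_1-\mu)(N-N')_+$, so

$$t\langle\hat N_\Pi\rangle\le I+\beta(E_1-\mu)(N-N')_++C_t\operatorname{rank}\Pi.$$

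Divide by $tL^D$. Let $L\to\infty$, then $t\uparrow\beta(E_0-\mu)$, then $\rho'\uparrow\rho_c$.

*Step 5: proof of (b) and (c).* Use (4) and (5) with $\mu=E_1$ and $B=1$. For $0<t<\beta(E_0+\varepsilon-E_1)$,

$$\sum_{E_j>E_0+\varepsilon}\langle\hat n_j\rangle\le\frac It+\sum_{E_j>E_0+\varepsilon}\frac1{e^{\beta(E_j-E_1)-t}-1}. \tag{6}$$

Letting $L\to\infty$ and then $t\to0$ shows that these levels hold a density of at most $\rho_c$. Since $\mathcal N(E_0+\varepsilon)\to0$, letting $\varepsilon\to0$ slowly with $L$ and using (a) proves (b).

For (c), take $\varepsilon=JL^{-D/\alpha}$ with $J$ large, and $t=\beta\varepsilon/4$. Then $I/t\le CL^D/J$, and each exponent in (6) is at least $\beta(E_j-E_0)/2$. Fix a small $\varepsilon'$. By (3) and dyadic summation, the levels up to $E_0+\varepsilon'$ contribute at most $C(\varepsilon^{-1}+L^D\varepsilon'^{\,\alpha-1})$ to the right side. The higher levels contribute at most $(\rho_c+o(1))L^D$. At most $C(1+J^\alpha)$ levels lie below $E_0+\varepsilon$. Let $L\to\infty$, $\varepsilon'\to0$ and $J\to\infty$, and use (a). ∎

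To bound $\mathcal N$ from below we need localized trial functions. For real Lipschitz $\chi$ and real $f$, one has the localization identity

$$\langle\chi f,H\chi f\rangle=\langle\chi^2f,Hf\rangle+h^2\|\,|\nabla\chi|f\|^2. \tag{7}$$

Choose $f$ with energy within $\ell^{-2}$ of $E_0$, and average (7) over all translates of a cutoff of radius $\ell\ge1$. This gives a normalized $u_\ell$, supported in some ball $B(x_\ell,\ell)$, with

$$\langle u_\ell,Hu_\ell\rangle\le E_0+C\ell^{-2}. \tag{8}$$

In a crystal, $u_\ell$ has disjoint lattice translates of density $c\ell^{-D}$, all with the same energy. Hence $\mathcal N(E_0+\varepsilon)\ge c\varepsilon^{D/2}$, and we recover the familiar fact that $\rho_c=\infty$ for $D\le2$.

## 3. Quasicrystals

We now take a $D$-dimensional section of a periodic structure in $n=D+m$ dimensions, $m\ge1$. Let $\Gamma\subset\mathbb R^D\times\mathbb R^m$ be a lattice of covolume $|\Gamma|$, with elements $\gamma=(\gamma_\parallel,\gamma_\perp)$. Assume that the $\gamma_\perp$ are dense in $\mathbb R^m$. For a $\Gamma$-periodic function $F$, put

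$$H_y=-h^2\Delta+F(\cdot,y),\qquad y\in\mathbb R^m. \tag{9}$$

Translation by $\gamma_\parallel$ carries $H_{y-\gamma_\perp}$ into $H_y$. By density and continuity, $E_0$ does not depend on the phason variable $y$.

We use two standard forms of Weyl equidistribution [11]. The physical space $\mathbb R^D\times\{0\}$ is uniformly distributed in the torus $\mathbb R^n/\Gamma$. Also, the points $\gamma_\parallel$ with $\gamma_\perp$ in a convex body $\Omega$ have density $|\Omega|/|\Gamma|$.

Consider the boxes $Q_\ell=\{|x|\le b\ell^{m/D},\ |y|\le b/\ell\}$, where $0<b\le1$. The lattice is called

- *nonsingular* if, for some $b$, $Q_\ell\cap\Gamma=\{0\}$ for arbitrarily large $\ell$;
- *badly approximable* if this holds for all $\ell\ge1$;
- *Diophantine* if, for some $c,\sigma>0$, $|\gamma_\parallel|\ge c|\gamma_\perp|^{-\sigma}$ whenever $\gamma\neq0$ and $|\gamma_\perp|\le c$.

Almost every lattice is both nonsingular and Diophantine [12]. A badly approximable lattice is both, with $\sigma=m/D$.

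The difficulty is that a quasiperiodic potential never repeats exactly. At first sight, a translate of $u_\ell$ keeps its energy to order $\ell^{-2}$ only if the phason mismatch is of order $\ell^{-2}$. Near the bottom of the spectrum, however, a mismatch of order $\ell^{-1}$ is harmless.

**Theorem 1.** *Let $F\in C^2$ and $h>0$ be arbitrary. Let $P(\ell)$ be the normalized measure of the image of $B(0,\ell)\times B(0,1/\ell)$ in $\mathbb R^n/\Gamma$. Then*

$$\mathcal N(E_0+C\ell^{-2})\ge c\,\ell^{-D}P(\ell),\qquad\ell\ge1. \tag{10}$$

*If $\Gamma$ is badly approximable, then for all small $\varepsilon$*

$$\mathcal N(E_0+\varepsilon)\ge c\,\varepsilon^{\max(D,m)/2}. \tag{11}$$

*If $\Gamma$ is nonsingular, (11) holds along a sequence $\varepsilon\to0$. In either case, for $D\le2$ and $m\le2$, one has $\rho_c=\infty$, and a weakly interacting gas has no BEC of any type at any density and any positive temperature.*

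*Proof.* Take $u_\ell$ from (8) for $H_y$, and put $\mathcal E(y')=\langle u_\ell,H_{y'}u_\ell\rangle-E_0$. This function is nonnegative for every $y'$, and its second derivatives are bounded by those of $F$. Consequently, for $|\eta|<1/\ell$,

$$\mathcal E(y+\eta)\le\mathcal E(y+\eta)+\mathcal E(y-\eta)\le2\mathcal E(y)+C|\eta|^2\le C\ell^{-2}.$$

Let $X$ be the set of $x$ for which some $\gamma$ satisfies $|x-x_\ell-\gamma_\parallel|<\ell$ and $|\gamma_\perp|<1/\ell$. By equidistribution, $X$ has lower density at least $P(\ell)$. For $x\in X$, the function $u_\ell(\cdot-\gamma_\parallel)$ is supported in $B(x,2\ell)$. Its energy for $H_y$ is $E_0+\mathcal E(y-\gamma_\perp)\le E_0+C\ell^{-2}$.

A maximal $4\ell$-separated subset of $X$ has lower density at least $c\ell^{-D}P(\ell)$. The associated trial functions have disjoint supports, so min-max gives (10).

If $Q_\ell\cap\Gamma=\{0\}$, the box $|x|<\min(\ell,b\ell^{m/D}/2)$, $|y|<b/(2\ell)$ maps injectively into the torus. Hence $P(\ell)\ge c\min(1,\ell^{D-m})$, which gives (11). For $D,m\le2$ this is incompatible with $\mathcal N(E_0+\varepsilon)=o(\varepsilon)$. Thus $\rho_c=\infty$, and Proposition 1(a) applies. ∎

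Consider planar quasicrystals with $q$-fold symmetry, where $q\notin\{1,2,3,4,6\}$. Their wave vectors lie in $2\pi\mathbb Z[\zeta]\subset\mathbb C=\mathbb R^2$, with $\zeta=e^{2\pi i/q}$. The embedding dimension is Euler's function, $n=\varphi(q)$.

Let $\iota:\mathbb Q(\zeta)\to\mathbb C^{n/2}=\mathbb R^2\times\mathbb R^m$ list one field embedding from each conjugate pair, starting with the identity. Then $\Gamma$ is the lattice dual to $\iota(\mathbb Z[\zeta])$. The $\gamma_\perp$ are dense, because no nonzero dual vector has zero parallel part.

Since $\iota(\xi)\cdot\iota(\xi')=\frac12\operatorname{Tr}(\xi\bar\xi')$, the lattice $\Gamma$ is the image of a fractional ideal. The field norms of its nonzero elements are bounded below, and so $|\gamma_\parallel|^2|\gamma_\perp|^m\ge c$. Thus $\Gamma$ is badly approximable. For $q=5,8,10,12$ we have $m=2$, and Theorem 1 excludes BEC for every $F\in C^2$ at every depth.

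The Fibonacci tiling is not described by a smooth $F$, but it is simpler to treat. Call $V$ *linearly repetitive* if every ball of radius $C\ell$ contains an exact translate of every patch of $V$ of radius $\ell\ge1$. This holds when a bounded, compactly supported profile is placed at the vertices of the Fibonacci, square Fibonacci, Penrose or Ammann–Beenker tiling [13].

Every cube of side $2(C+1)\ell$ then contains a translate of $u_\ell$ with the same energy. So $\mathcal N(E_0+\varepsilon)\ge c\varepsilon^{D/2}$, and for $D\le2$ there is no BEC of any type at any depth. Existence of $\mathcal N$ need not be assumed here, since one can argue along subsequences on which $L^{-D}\nu_L$ converges.

## 4. Quasicrystal condensate

We next show that the restriction $m\le2$ is sharp. Assume that

$$F\in C^3,\qquad F\ge0,\qquad F^{-1}(0)=\Gamma,\qquad \nabla^2F(0)>0. \tag{12}$$

These conditions hold for $F(X)=\sum_j(1-\cos2\pi\xi_j\cdot X)$ whenever the $\xi_j$ generate the dual lattice. Taking $\xi_j=\iota(\zeta^j)$ and $y=0$ gives the $q$-fold optical potential

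$$V_q(x)=\sum_{j=1}^q\big(1-\cos2\pi\mathbf e_j\cdot x\big),\qquad \mathbf e_j=\Big(\cos\tfrac{2\pi j}q,\ \sin\tfrac{2\pi j}q\Big). \tag{13}$$

**Theorem 2.** *Let $D,m\ge1$, let $\Gamma$ be Diophantine, and let $F$ satisfy (12). For every sufficiently small $h$ there is a positive definite $m\times m$ matrix $M$ such that, for every $y$,*

$$\mathcal N(E_0+\varepsilon)=\frac{1+o(1)}{|\Gamma|}\operatorname{vol}\Big\{\eta\in\mathbb R^m:\tfrac12\eta\cdot M\eta\le\varepsilon\Big\},\qquad\varepsilon\downarrow0. \tag{14}$$

*If $\Gamma$ is badly approximable, then (3) holds with $\alpha=m/2$.*

In the proof we raise the deepest wells by rank-one terms, and then remove these terms scale by scale.

*Proof. Step 1: scales.* Choose $a,r>0$ such that $\nabla^2F\ge2a$ on $\{|x|\le8r,\ |y|\le r\}$. Take $r$ small enough that $|\gamma_\parallel|\ge20r$ whenever $\gamma\ne0$ and $|\gamma_\perp|\le r$. Put

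$$\delta_0=h^{3/4},\quad\delta_{s+1}=\delta_s^{10},\quad\kappa_s=4^{-s}h^{-1/5},\quad R_0=8r,\quad R_{s+1}=\delta_s^{-\sigma/2}.$$

We write $O(\delta_s^\infty)$ for a quantity bounded by $C_k\delta_s^k$ for every $k$, with $C_k$ independent of $s$ and $h$. For small $h$ we have $\kappa_sR_s\ge\delta_s^{-c}$ for all $s$, so $e^{-c\kappa_sR_s}=O(\delta_s^\infty)$.

Let $f_s(y)$ be the lowest Dirichlet eigenvalue of $H_y$ in $B(0,R_s)$. It is simple, and hence $C^3$ in $y$. The lowest eigenvalue of $H_y$ in $B(\gamma_\parallel,R_s)$ is $f_s(y-\gamma_\perp)$.

*Step 2: one well.* We use three results from [14]:

- Marginals of log-concave functions are log-concave (Prékopa's theorem).
- If the potential minus $a|x|^2$ is convex on a convex domain, the ground state is $e^{-\sqrt a|x|^2/2h}$ times a log-concave function.
- A probability density $e^{-U}$ with $\nabla^2U\ge k$ satisfies the Poincaré inequality with constant $1/k$.

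The last two show that, for $|y|\le r$, the spectral gap of $H_y$ in $B(0,R_0)$ is at least $2\sqrt a\,h$. The first, applied to the Trotter formula with the jointly convex function $F-a|y|^2$, shows that $\nabla^2f_0\ge2a$ for $|y|<r$.

Since $f_0(y)\ge a|y|^2$ and $f_0(0)\le Ch$, the minimum $\lambda_0$ of $f_0$ on this ball is attained at a point $y_0=O(h^{1/2})$.

Let $\phi_y$ be the normalized ground state in $B(0,R_0)$. Choose smooth functions with $\chi^2+\tilde\chi^2=1$, where $\chi=1$ on $B(0,r/2)$ and $\chi$ is supported in $B(0,r)$. For each *well*, meaning each $\gamma$ with $|y-\gamma_\perp|\le r/2$, put

$$\psi_\gamma=(\chi\phi_{y-\gamma_\perp})(\cdot-\gamma_\parallel).$$

These functions have disjoint supports and norm at most one.

*Step 3: the inductive statement.* We shall construct points $y_s$. Define $\lambda_s=f_s(y_s)$ and

$$S_s=\{\gamma:|y-\gamma_\perp-y_s|\le\delta_s\},\qquad H^s=H_y+\sum_{\gamma\in S_s}|\psi_\gamma\rangle\langle\psi_\gamma|.$$

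The sets $S_s$ depend on $y$ and will be nested. By the Diophantine condition, distinct wells in $S_s$ are at least $3R_{s+1}$ apart. For open $U\subset\mathbb R^D$, let $H^s_U$ be the restriction of the form of $H^s$ to $H_0^1(U)$.

Define $\|G\|_\kappa=\sup_w\|e^wGe^{-w}\|$. The supremum is over bounded real $\kappa$-Lipschitz functions $w$ that are constant on each ball $B(\gamma_\parallel,r)$ with $\gamma\in S_0$. We prove the following for all $s$.

- **(A$_s$)** $\nabla f_s(y_s)=0$, and $\nabla^2f_s\ge a(1+2^{-s})$ on $|y-y_s|\le\delta_s$.
- **(B$_s$)** For all $y$, all $U$ and all $E\le\lambda_s+\delta_s^3$, the resolvent $G=(H^s_U-E)^{-1}$ exists and $\|G\|_{\kappa_s}\le\delta_s^{-4}$.

Step 2 gives (A$_0$). For (B$_0$), apply (7) to the partition of unity formed by the functions $\chi(\cdot-\gamma_\parallel)$ at the wells and $\prod_\gamma\tilde\chi(\cdot-\gamma_\parallel)$. The localization error is at most $Ch^2$. On the last piece, $F\ge c>0$. At a well outside $S_0$, the energy is at least $\lambda_0+a\delta_0^2$ by convexity. At a well in $S_0$, the rank-one term raises it to at least $\lambda_0+2\sqrt a\,h$. Hence

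$$H^0\ge\lambda_0+a\delta_0^2-Ch^2.$$

The weights commute with the rank-one terms, and $h^2\kappa_0^2=h^{8/5}\ll\delta_0^2$. So the real part of $e^w(H^0_U-E)e^{-w}$ is at least $a\delta_0^2/2$, which proves (B$_0$).

Statement (B$_s$) implies spatial decay. Let $\Phi$ be a 2-Lipschitz map that collapses each ball $B(\gamma_\parallel,r)$, $\gamma\in S_0$, to its center and satisfies $|\Phi(x)-x|\le r$. It is obtained by radial interpolation between the radii $r$ and $2r$. The weight $w=\frac12\kappa_s\min(|\Phi(x)-\gamma_\parallel|,d-r)$ gives

$$\|\mathbf 1_{\{|x-\gamma_\parallel|\ge d\}}G\psi_\gamma\|\le\delta_s^{-4}e^{-\kappa_s(d-r)/2},\qquad\gamma\in S_s,\quad d\geq r. \tag{15}$$

*Step 4: removing rank-one terms.* Assume (B$_s$). Let $E\le\lambda_s+\delta_s^3$ and $\delta_s^{60}\le t\le1$. Let $S'\subset S_s$ be a set of wells satisfying $f_s(y-\gamma_\perp)\ge E+t$. We claim that

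$$H':=H^s_U-\sum_{\gamma\in S'}|\psi_\gamma\rangle\langle\psi_\gamma|>E,\qquad\|(H'-E)^{-1}\|_{\kappa_{s+1}}\le\delta_s^{-4}+\frac{8\delta_s^{-8}}t. \tag{16}$$

Let $\Psi:\ell^2(S')\to L^2(U)$ have columns $\psi_\gamma$, and put $T=1-\Psi^*G\Psi$. If $T$ is invertible, then

$$(H'-E)^{-1}=G+G\Psi T^{-1}\Psi^*G. \tag{17}$$

Take a weight $w$ with Lipschitz constant $\kappa_{s+1}=\kappa_s/4$. By (15), the off-diagonal entries of $e^wTe^{-w}$ are at most $\delta_s^{-4}e^{-\kappa_s|\gamma_\parallel-\gamma'_\parallel|/8}$. By the separation of the wells and the Schur test, the off-diagonal part has norm $O(\delta_s^\infty)$.

A diagonal entry equals $1-\tau$, where $\tau=\langle\psi_\gamma,u\rangle$ and $u=G\psi_\gamma$. Let $\theta$ be a cutoff supported in $B(\gamma_\parallel,R_s)$ and equal to one on $B(\gamma_\parallel,R_s/2)$. Its support meets no other well of $S_s$. Equations (7) and (15) give

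$$\langle\theta u,(H_y-E)\theta u\rangle+\tau^2=\tau+O(\delta_s^\infty).$$

The first term is at least $t\|\theta u\|^2\ge t\tau^2$. Therefore $\tau(1-\tau)\ge t\tau^2-O(\delta_s^\infty)$. Considering $\tau\le\frac12$ and $\tau>\frac12$ separately, we obtain $1-\tau\ge t/4$.

It follows that $\|e^wT^{-1}e^{-w}\|\le8/t$, and (17) gives the norm bound in (16). The argument also applies at every energy below $E$, so the spectrum of $H'$ lies above $E$.

*Step 5: the induction.* Assume (A$_s$) and (B$_s$), and let $|y-y_s|\le\delta_s^4$. In the balls $B(0,R_s)$ and $B(0,R_{s+1})$, the operator $H^s$ contains only one rank-one term, that of $\psi_0$. By (B$_s$), the second eigenvalue of $H_y$ in either ball exceeds $\lambda_s+\delta_s^3$. On the other hand,

$$f_{s+1}(y)\le f_s(y)\le\lambda_s+C\delta_s^4.$$

Both eigenvalues therefore have gaps of at least $\delta_s^3/2$. Third-order perturbation theory involves at most two reduced resolvents, so the third derivatives of $f_s$ and $f_{s+1}$ are bounded here by $C\delta_s^{-6}$.

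The ground state $u$ in the larger ball satisfies $u=\langle\psi_0,u\rangle G\psi_0$, with $G$ evaluated at $E=f_{s+1}(y)$. By (15), its norm outside $B(0,R_s/2)$ is $O(\delta_s^\infty)$. Cutting it off and using (7) gives $f_s-f_{s+1}=O(\delta_s^\infty)$.

Now apply the interpolation inequality

$$\|\nabla^jf\|_\infty\le C\big(d^{-j}\|f\|_\infty+d^{3-j}\|\nabla^3f\|_\infty\big),\qquad j=1,2,$$

to $f=f_s-f_{s+1}$, with $d$ an arbitrarily high power of $\delta_s$. It shows that the first two derivatives of $f_s-f_{s+1}$ are $O(\delta_s^\infty)$ on $|y-y_s|\le\delta_s^4/2$. Hence $f_{s+1}$ has a local minimum at a point $y_{s+1}=y_s+O(\delta_s^\infty)$, and (A$_{s+1}$) holds. Also $\lambda_{s+1}\le\lambda_s$ and $S_{s+1}\subset S_s$.

For $\gamma\in S_s\setminus S_{s+1}$, statement (A$_s$) gives

$$f_s(y-\gamma_\perp)\ge\lambda_s+a\delta_{s+1}^2/8\ge\lambda_{s+1}+2\delta_{s+1}^3.$$

Apply (16) to these wells with $t=\delta_{s+1}^3=\delta_s^{30}$. Since $\delta_s^{-4}+8\delta_s^{-38}\le\delta_{s+1}^{-4}$, we obtain (B$_{s+1}$). This closes the induction.

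The third-derivative bound also gives $\nabla^2f_{s+1}(y)=\nabla^2f_s(y_s)+O(\delta_s^4)$ for $|y-y_{s+1}|\le\delta_{s+1}$. So there is a matrix $M\ge a$ with

$$\sup_{|y-y_s|\le\delta_s}\|\nabla^2f_s(y)-M\|\longrightarrow0. \tag{18}$$

*Step 6: counting levels.* Apply (16) with $U=\mathbb R^D$, $S'=S_s$, $t=\delta_s^{60}$ and $E=\lambda_s-t$. Together with the variational principle, this gives

$$\lambda_s-\delta_s^{60}\le E_0\le\lambda_s.$$

Given a small $\varepsilon$, choose $s$ with $\delta_{s+1}^3<\varepsilon\le\delta_s^3$. Put $E=E_0+\varepsilon$ and $t=\delta_s^{60}\le\varepsilon^2$. Then

$$\begin{aligned}\nu_L(E)&\ge\#\{\gamma\in S_s:\ B(\gamma_\parallel,R_s)\subset\Lambda,\ f_s(y-\gamma_\perp)\le E\},\\ \nu_L(E)&\le\#\{\gamma\in S_s:\ \operatorname{dist}(\gamma_\parallel,\Lambda)<r,\ f_s(y-\gamma_\perp)<E+t\}.\end{aligned} \tag{19}$$

The first line uses ground states in disjoint balls. The second follows from (16) with $U=\Lambda$: the remaining rank-one terms lift the whole spectrum above $E$, so their number bounds $\nu_L(E)$.

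By (18), both sublevel sets in (19) lie between ellipsoids $\frac12\eta\cdot M\eta\le(1\pm o(1))\varepsilon$, where $\eta=y-\gamma_\perp-y_s$. These ellipsoids fit inside $|\eta|\le\delta_s$, because $\sqrt\varepsilon\le\delta_s^{3/2}$. Equidistribution now gives (14) at continuity points of $\mathcal N$, and monotonicity gives it everywhere.

*Step 7: finite volume.* Let $\Gamma$ be badly approximable, with $\sigma=m/D$. The points in the second line of (19) lie in a box of size $CL$ in the parallel directions and $C\sqrt\varepsilon$ in the perpendicular ones. For $\ell=L^{D/m}$, this box is covered by $C(1+\ell\sqrt\varepsilon)^m$ translates of $\frac12Q_\ell$. Each translate contains at most one lattice point. This proves the second bound in (3).

The boxes $Q_\ell$ have fixed volume and contain no nonzero lattice point. By Minkowski's second theorem [12], every translate of $C'Q_\ell$ therefore meets $\Gamma$, with $C'$ independent of $\ell$. Choose $s$ as in Step 6 for $\varepsilon=L^{-2D/m}$. There is then a $\gamma$ with

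$$|\gamma_\parallel|\le L/4,\qquad|y-\gamma_\perp-y_s|\le CL^{-D/m}.$$

For large $L$ we have $\gamma\in S_s$ and $R_s\le L^{1/3}\le L/4$. By (18),

$$E_1\le f_s(y-\gamma_\perp)\le\lambda_s+CL^{-2D/m}\le E_0+CL^{-2D/m}.$$

This is the first bound in (3). ∎

Inserting (14) in (2) and applying Proposition 1 gives the following.

**Corollary.** *Under the hypotheses of Theorem 2, in any dimension $D$, the critical density is finite if and only if $m\ge3$.*

- *If $m\le2$, a weakly interacting gas has no BEC of any type.*
- *If $m\ge3$ and $\rho>\rho_c$, it has a generalized condensate of density exactly $\rho-\rho_c$.*
- *If, in addition, $\Gamma$ is badly approximable and $\|W\|\le CN^{1-2/m}$, then for every $y$ a single orbital is macroscopically occupied.*

Expanding the Bose factor in (2) and using (14), we find for $m\ge3$ that

$$\rho_c\sim\frac1{|\Gamma|\sqrt{\det M}}\Big(\frac{2\pi}\beta\Big)^{m/2}\sum_{k\ge1}k^{-m/2},\qquad\beta\to\infty. \tag{20}$$

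This is the law of a free Bose gas in $m$ dimensions, with the perpendicular coordinate playing the part of momentum. For the potentials (13) with $q=7,9,14,18$ one has $m=4$, so the critical temperature is proportional to $\rho^{1/2}$ at low density.

## 5. Summary and Discussion

For the ideal or weakly interacting gas at positive temperature, we have obtained the following classification.

| Potential | Result |
|---|---|
| Fibonacci, Penrose and other linearly repetitive tilings, $D\le2$ | No BEC at any depth |
| Nonsingular, $C^2$, $D\le2$, $m\le2$; includes $q=5,8,10,12$ | No BEC at any depth |
| Deep, Diophantine, satisfying (12), any $D$, $m\le2$ | No BEC |
| Deep, Diophantine, satisfying (12), any $D$, $m\ge3$; includes (13) for every other noncrystallographic $q$ | BEC for $\rho>\rho_c$, with $\rho_c<\infty$ |

Thus a planar quasicrystal with $q$-fold symmetry can sustain a condensate exactly when $\varphi(q)\ge6$.

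The exponent in (11) is optimal. Constant potentials attain it when $D\ge m$, and deep potentials attain it when $m\ge D$. The arithmetic hypothesis in Theorem 1 cannot be dropped. To see this, take a deep one-dimensional potential with three Diophantine frequencies and regard it as a function on the plane. It has $D=m=2$, but (14) and separation of variables give $\mathcal N(E_0+\varepsilon)\asymp\varepsilon^{3/2}$, so $\rho_c<\infty$.

The condensate does not contradict Hohenberg's theorem [15], whose proof needs a bound on the local density. A repulsion of fixed strength, for which that theorem is the relevant tool, lies outside (W1) and (W2) and is not treated here. We make no claim about superfluidity, or about the long-range nonlocal interactions proposed in [1]. For $m\ge3$, the depth at which condensation first becomes possible remains to be determined.
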